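\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On almost thin Sidon sets which are asymptotic bases of order 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of positive integers is a Sidon set if a sum of two of its elements determines the summands. It is an asymptotic basis of order $3$ if all large integers are sums of three of its elements. Such a basis has $\gg x^{1/3}$ elements up to $x$. We show that there is a Sidon set which is an asymptotic basis of order $3$ and has at most $x^{1/3}2^{O(\log^* x)}$ elements up to $x$. The order is best possible, and the size is best possible up to a factor which grows more slowly than every iterate of the logarithm.
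\end{abstract}
\textit{2020 Mathematics Subject Classification}: primary: 11B13, secondary: 11B75.

\section{Introduction}
For a set $\A$ of positive integers let $\A(x)$ be the number of its elements up to $x$, and let $R_k(\A,n)$ count the solutions of
\[ a_1+\dots+a_k=n,\qquad a_1\le\dots\le a_k,\qquad a_1,\dots,a_k\in\A .\]
Then $\A$ is a Sidon set if $R_2(\A,n)\le1$ for all $n$, and an asymptotic basis of order $k$ if $R_k(\A,n)\ge1$ for all large $n$. The latter forces $\A(x)\gg x^{1/k}$. Bases with $\A(x)\ll x^{1/k}$ are called thin. The classical examples of Raikov, St\"ohr and Cassels (see \cite{Na}) are far from being Sidon sets.

No Sidon set is an asymptotic basis of order $2$, and Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} asked whether order $3$ can occur. Order $7$ was reached by Deshouillers and Plagne \cite{DP}, order $5$ by Kiss \cite{Ki}, order $4$ by Kiss, Rozgonyi and S\'andor \cite{KRS}, and order $3+\varepsilon$ by Cilleruelo \cite{Ci2}. Pilatte \cite{Pi} settled the question, and Niu \cite{Ni} showed that one of the three summands of $n$ can be kept below $n^{0.948}$.

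These bases of order $3$ exceed the lower bound by a power of $x$. They have $\A(x)=x^{c+o(1)}$ with a fixed $c>1/3$, namely $c=0.35$ in \cite{Pi} and $c=0.3393$ in \cite{Ni}. Even without the Sidon condition, choosing the elements independently at random leads only to $\A(x)\asymp(x\log x)^{1/3}$, see \cite{ET}. We remove the power and almost all of the logarithm. Let $\log^*x$ be the number of times $\log_2$ must be applied to $x$ to get a value at most $1$.

\begin{thm}
There is a Sidon set $\A$ which is an asymptotic basis of order $3$ and satisfies
\[ \A(x)\le x^{1/3}\,2^{O(\log^*x)} .\]
\end{thm}

\noindent In particular the mean of $R_3(\A,n)$ over $n\le x$ is at most $2^{O(\log^*x)}$. We have not been able to decide whether $\A(x)\ll x^{1/3}$ is possible.

Our set consists of pieces of parabolas modulo primes. These go back to Erd\H os and Tur\'an \cite{ETu}, and Ruzsa \cite{Ru1} built economical bases from them. Reserving digits to identify the summands is an idea from \cite{Ru2}, \cite{Ci1} and \cite{Pi}, and modular Sidon bases serve a similar purpose in \cite{Ci2}. Two further points drive the proof. First, all integers of a given size pose only a few different covering problems, so the union bound costs much less than $\log n$. Second, a congruence condition on the primes keeps the differences of distinct parabolas apart. We begin with the auxiliary results.

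\section{Probabilistic and combinatorial tools}
We write $[a]_q$ for the least nonnegative residue of $a$ modulo $q$. Inside a congruence, $O(X)$ denotes an integer of that size.

\begin{lem}[McDiarmid \cite{Mc}]\label{mcd}
Let $Y$ be a function of finitely many independent random variables which changes by at most $c_i$ when the $i$th variable is changed. Then $\mathbb P(Y\le\mathbb E Y-\lambda)\le\exp(-2\lambda^2/\sum c_i^2)$ for $\lambda>0$.
\end{lem}

The next lemma concerns real sequences indexed by $0\le m<M$. Call a linear space of such sequences \emph{simple} if it is spanned by $O(1)$ integer sequences with terms bounded by $M^{O(1)}$. Counting arguments of this kind are known for generalized polynomials, see \cite{AK}.

\begin{lem}\label{count}
(i) For a simple space $V$ there are $M^{O(1)}$ simple spaces containing $V$ such that, for every $\phi\in V$, one of them contains $\lfloor\phi\rfloor$.

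(ii) A space of dimension $r$ has at most $|S|^r$ members with all terms in a given finite set $S$.
\end{lem}
\begin{proof}
If $\phi=\sum\theta_l\phi_l$ with integer generators $\phi_l$, then $\lfloor\phi\rfloor=\sum\lfloor\theta_l\rfloor\phi_l+\lfloor\sum\{\theta_l\}\phi_l\rfloor$. The last sequence is bounded by $M^{O(1)}$. It is determined by the position of the point $(\{\theta_l\})_l$ relative to $M^{O(1)}$ hyperplanes in bounded dimension, so there are $M^{O(1)}$ possibilities for it. Part (ii) holds because some $r$ terms determine the sequence.
\end{proof}

\begin{lem}\label{label}
Let $c\ge1$ be an integer. Consider $J\ge2$ types, each having a role in $\{1,2,3\}$, and an additional empty type. There are a power of two $Q\le(cJ)^{O(1)}$ and sets of labels $L_\tau\subset(\Z/Q\Z)^3$, with $0$ a label of the empty type, such that:

(i) if $\tau_1,\tau_2,\tau_3$ have different roles, then $L_{\tau_1}+L_{\tau_2}+L_{\tau_3}=(\Z/Q\Z)^3$;

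(ii) if $l_i\in L_{\tau_i}$ and all coordinates of $l_1+l_2-l_3-l_4$ are within $c$ of $0$, then $\{\tau_1,\tau_2\}=\{\tau_3,\tau_4\}$ as multisets.
\end{lem}
\begin{proof}
Give the empty type the role $1$. Choose greedily a set $G$ of $5(J+1)$ positive multiples of $3c$, of size $(cJ)^{O(1)}$, with no nontrivial integer relation $\sum_{g\in G} n_gg=0$, $\sum|n_g|\le10$. Split it into five-element sets $G_\tau$, and let $Q$ be the least power of two above $30\max G$. Let $U$ consist of the residues within $c$ of $G+G-G$. The $v$th coordinate of a label of type $\tau$ ranges over the complement of $U$ if $\tau$ has role $v$, and over $G_\tau$ otherwise.

In (ii) some role $v$ occurs at most once. It cannot occur exactly once, by the definition of $U$. So the four $v$th coordinates lie in $G$, and they must agree in pairs.

For (i), given $y$ and $\tau\ne\tau'$, we need $g\in G_\tau$ and $g'\in G_{\tau'}$ with $y-g-g'\notin U$. If one choice fails, then $y$ is within $c$ of some $\sum n_gg$ with $\sum|n_g|\le5$ and at most four positive coefficients. Take $g,g'$ with $n_g,n_{g'}\le0$. Subtracting them leaves two negative coefficients, so $y-g-g'\notin U$.

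Finally, a common translation of all labels makes $0$ a label of the empty type.
\end{proof}

\begin{lem}\label{design}
For large $N$ there is a list of $N^{25}$ subsets of $\Z/2^{101N}\Z$ with the following property. Two distinct residues at distance at most $N^{10}$ lie in no common set. Two residues at a larger distance lie in at least one and at most $N^6$ common sets.
\end{lem}
\begin{proof}
Form each set independently: select every residue with probability $N^{-10}$, and keep those with no other selected residue within distance $N^{10}$. For a pair at a larger distance, the number of common sets is binomial with mean between $e^{-5}N^5$ and $N^5$. It lies outside $[1,N^6]$ with probability $e^{-\Omega(N^5)}$, and there are at most $2^{202N}$ pairs.
\end{proof}

\section{Proof of Theorem 1}
We fix integers $c_0,B,N_0,C,j_0$ in this order, each large in terms of the previous ones. Implied constants never depend on $j_0$, and they depend on $C$ only where indicated. Put $N_{\ell+1}=2^{N_\ell}$, $K_\ell=N_\ell^{100}$ and $R_\ell=2^{101N_\ell}$.

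The set $\A$ will be a union of \emph{blocks}, numbered by $u\ge1000j_0$. To block $u$ we attach
\[ j=\lfloor u/1000\rfloor,\quad h=\max\{\ell:K_\ell\le j/100\},\quad g=2^{Ch},\quad M=g^{30},\quad \beta=\lfloor j/10\rfloor .\]
We call $j$ its \emph{scale} and $0,\dots,h$ its \emph{levels}. Note that $h\le\log^*j$, and that $h$ is large in terms of $C$. The data of a block $u'$ are written $j',h'$ and so on.

A block consists of \emph{classes} $(u,i)$, $1\le i\le12$. They are grouped into four consecutive triples, called \emph{families} and indexed by $f=0,2,4,6$. The \emph{role} of a class is its place in its family, and its \emph{type} is $([u]_{10^5K_0},i)$. Thus the scales of different classes of one type differ by at least $100K_0$. We apply Lemma \ref{label} to these types, with $c$ large in terms of $c_0$.

The three classes of family $f$ get the vectors $v_i=(r_i,\nu_i)$ and the linear forms $F_i(k,\xi,\eta)$ given by
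\[ v_i=(1,f),\ (1,f+1),\ (-2,-2f-1),\qquad F_i=F-\eta+(f+1)\xi,\ \ F+\eta-f\xi,\ \ F, \]
where $F=k+2f\eta-(f^2+f)\xi$. Summing over any family, we find
\begin{equation}\label{id}
\sum v_i=0,\qquad \sum F_iv_i=(\xi,\eta),\qquad \sum r_iF_i^2=2\xi k+2\eta^2-2\xi\eta+\xi^2 .
\end{equation}
No two $v_i$ are parallel, and the twelve coefficients of $\eta$ are different. Let $b_i=(1,i,\binom i2)$. No two $b_i$ are parallel, and those of a family form a basis of $\Z^3$.

For each $\ell$ apply Lemma \ref{design} with $N=N_\ell$. Give every pair $(S,i)$, with $S$ in the list and $i\le12$, its own prime $q\in[R_\ell^2,2R_\ell^2]$. Let $\Lambda_\ell=2^{O(N_\ell^{26})}$ be the product of these primes, and let $\Lambda=\Lambda_0\cdots\Lambda_h=2^{o(j)}$. Choose integers $\rho_\ell(u)$ such that, modulo the prime of $(S,i)$,
\[ \rho_\ell(u)\equiv\nu_i/r_i\ \text{ if } u\in S,\qquad \rho_\ell(u)\equiv100\bigl(1+[u]_{N_\ell^{50}}\bigr)\ \text{ otherwise}. \]
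Put $\theta_\ell(u,i)=\nu_i/r_i-\rho_\ell(u)$ modulo $\Lambda_\ell$. All $\nu_i/r_i$ lie in $\frac12\Z\cap[0,7]$. Hence for $0<u-u'<N_\ell^{50}$, all $i,i'$ and primes $q\mid\Lambda_\ell$,
\begin{equation}\label{slope}
\theta_\ell(u,i)\not\equiv\theta_\ell(u',i')\pmod q,\quad\text{unless the set of $q$ contains both $u$ and $u'$.}
\end{equation}

\medskip
In the first step we divide the binary positions $0,\dots,j-1$ of a block. A \emph{field} is an interval $[\alpha,\alpha')$ of positions, and the \emph{digit} of $n$ in it is $[\lfloor n/2^\alpha\rfloor]_{2^{\alpha'-\alpha}}$. Writing $t$ in the field means forming $2^\alpha t$.
\begin{itemize}
\item The \emph{linear field} starts at $\beta$ and has length $\log_2M$. The \emph{quadratic field} starts at $\beta+3\log_2M$ and has length $\gamma$, fixed below. Both have ten \emph{guard positions} on each side.
\item The \emph{slot} at $\alpha$ consists of three adjacent fields of length $\log_2Q$, starting at $\alpha$. The block has a slot at $K_0$ and, for each $\ell\le h$, at every multiple of $K_\ell$ in $[j-20K_\ell,j-K_\ell]$.
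\item For each $\ell\le h$ there are two \emph{residue fields} of length $\lceil\log_2\Lambda_\ell\rceil$, starting at $\alpha+3\log_2Q$. For the lower one $\alpha=K_\ell$. For the upper one $\alpha$ is the multiple of $K_\ell$ in $(j-3K_\ell,j-2K_\ell]$.
\item The maximal intervals of the remaining positions are the \emph{free fields}. Their total length is denoted by $\log_2P$.
\end{itemize}
Let $\gamma$ be least with $(2^\gamma/M\Lambda)^2g^3\ge10^4P$. By the Siegel--Walfisz theorem, for large $x$ and any modulus at most $\log x$, some prime in $(x,2x)$ is congruent to $1$. So we may fix a prime $p\in(2^\gamma,2^{\gamma+1})$ with $p\equiv1\pmod{(M^6)!}$. We have
\begin{equation}\label{size}
P\asymp(p/M\Lambda)^2g^3,\qquad p^3=2^{j+O(h)}Mg^{-3}.
\end{equation}
There are $O(h)$ fields, they are disjoint, and the quadratic field ends below $0.435j$. Let $\Pi$ be the set of nonnegative integers whose binary ones all lie in the linear and quadratic fields.

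Each free field gets a \emph{frequency} $\omega\in[0,1)^7$. For $z\in\Z^7=\Z^2\times\Z^3\times\Z^2$ let $\psi(z)=\omega\cdot z$ in a free field. Let $\psi(z)=z_1/\Lambda_\ell$ in the upper and $\psi(z)=(z_2-\rho_\ell(u)z_1)/\Lambda_\ell$ in the lower residue field of level $\ell$. Summing over the free and residue fields, put
\[ E(z)=\sum 2^\alpha\bigl\lfloor2^{\alpha'-\alpha}\{\psi(z)\}\bigr\rfloor .\]
This map is additive up to bounded multiples of the numbers $2^\alpha,2^{\alpha'}$ of these fields. If $z\ne0$ and the frequencies are independent and uniform, then so are the free bits of $E(z)$.

\medskip
In the next step we describe the possible elements. Let $o_u$ be obtained by writing $\lfloor2^{\alpha'-\alpha}N_\ell^{60}[u]_{R_\ell}/\Lambda_\ell\rfloor$ in the lower residue field of each level. A \emph{correction} for a class is a sum of
\begin{itemize}
\item $o_u+t2^j$, with an integer $B\le t\le8B$;
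\item one label of the type of the class written in each slot;
\item an integer combination, with coefficients in $[-c_0,c_0]$, of $2^\beta M^3p$ and of the powers $2^\alpha$, where $\alpha$ is a guard position or an endpoint of a field.
\end{itemize}
A \emph{pattern} of a family gives each of its classes a correction $\kappa_i$, an integer vector $e_i\in[-c_0,c_0]^2$ and an integer $0\le y_i^*<4^h$. There are $2^{O(h)}$ patterns. We number them by the elements $\sigma$ of a Sidon set in $[1,2^{O(h)}]$.

Take integers $s=Mx+y$ and $\lambda$ with $|s|<100p$, $0\le y<M$ and $|\lambda|\le c_0g$, and a pattern $\sigma$ with $y_i^*=\lfloor4^hy/M\rfloor$. They define a \emph{candidate} of the class $(u,i)$,
\begin{equation}\label{cand}
\begin{split}
a={}&E(xv_i+e_i,\lambda b_i,0)+r_iE(0,0,(\sigma,0))+\nu_iE(0,0,(0,\sigma))\\
&+\kappa_i+2^\beta\bigl(r_iy+M^3[r_is^2+w]_p\bigr),
\end{split}
\end{equation}
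with the vector $z(a)=(xv_i+e_i,\lambda b_i,\sigma v_i)$. The residue $w$ depends only on the block and will be chosen later. All candidates lie in $[2^j,9B2^j]$.

For an integer $n$ let $T_\ell^+(n)$ and $T_\ell^-(n)$ be $\lfloor\Lambda_\ell n/2^{\alpha'}\rfloor$ modulo $\Lambda_\ell$, where $\alpha'$ is the end of the upper, respectively lower, residue field. These maps are additive up to $O(1)$. Fix a residue field or a field of a slot, say $[\alpha,\alpha')$. Everything in \eqref{cand} that is not written in this field adds up to a multiple of $2^{\alpha'}$ plus $O(2^\alpha)$. Hence in each slot the digits of $a$ are within $O(1)$ of a label of its type, modulo $Q$. Likewise, with $z=z(a)$,
\begin{equation}\label{read}
T_\ell^+(a)\equiv z_1+O(1),\qquad T_\ell^-(a)\equiv z_2-\rho_\ell(u)z_1+N_\ell^{60}[u]_{R_\ell}+O(1)\pmod{\Lambda_\ell}.
\end{equation}
These implied constants depend only on $c_0$.

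Let $a,c$ be candidates of one class and let $z=z(a)-z(c)$. Then
\begin{equation}\label{diff}
a-c=E(z)+\kappa+2^\beta\bigl(r_i(y_a-y_c)+M^3\delta\bigr),\quad |\delta|<p,\quad\delta\equiv r_i(s_a^2-s_c^2)\pmod p,
\end{equation}
where $\kappa$ lies in a set of $2^{O(h)}$ integers which does not depend on $w$ or the frequencies. There are $2^{O(h)}gp/M$ possible vectors $z$. If $z=0$, then $a$ and $c$ have the same $\sigma,\lambda,x$, so $\kappa=0$ and $|s_a-s_c|<M/4^h$.

Suppose that, for some values of $w$ and $w'$, candidates $a,c$ of one class and $d,b$ of a second class satisfy $a-c=d-b$. Put $z=z(a)-z(c)$ and $z'=z(d)-z(b)$. If this can happen with $(z,z')\ne(0,0)$, we say that the two classes \emph{clash}. A class clashes with itself if it can happen with $z\ne z'$.

\begin{lem}\label{clash}
Let $\Delta=u-u'\ge0$ and $j'\ge0.99j$. For independent uniform frequencies, the classes $(u,i)$ and $(u',i')$ clash with probability at most $2^{-2h-\Delta/10^4}$.
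\end{lem}
\begin{proof}
Write $(z_1,z_2)=xv_i+O(1)$ and $(z_1',z_2')=x'v_{i'}+O(1)$.

\emph{Case 1.} Let $\Delta=0$. Then $z\ne z'$ also when $i\ne i'$. Indeed, comparing the last, middle and first components in turn shows that $z=z'$ forces $z=z'=0$. By \eqref{diff}, $E(z-z')+\Pi$ contains one of $2^{O(h)}$ fixed integers $\kappa$. For given $\kappa$ and $z-z'$ this has probability at most $1/P$. If $i=i'$, there are only $2^{j/3+o(j)}$ vectors $z-z'$. If $i\ne i'$, the values $T_\ell^\pm(\kappa)$ leave $2^{O(h)}$ possibilities for $(x,x')$ modulo $\Lambda$, hence $2^{O(h)}(gp/M\Lambda)^2$ pairs $(z,z')$. By \eqref{size} the total probability is at most $2^{O(h)}/g$, which suffices because $C$ is large.

\emph{Case 2.} Let $\Delta>0$. Since $h-h'\le1$, the set $\Pi'$ is covered by $2^{O(h)}4^{\beta-\beta'}$ translates of $\Pi$. So a clash gives
\[ Y:=E'(z')+\kappa\in E(z)+\Pi \]
for one of $2^{O(h)}4^{\beta-\beta'}$ fixed integers $\kappa$. If one of $z,z'$ vanishes, the free bits above position $0.44j$ that belong to the other vector are determined by $\kappa$ up to $O(1)$ choices. There are at least $0.55j-o(j)$ such bits, so these cases have total probability at most $2^{-j/5}$. Now let $z,z'\ne0$.

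For each $\ell\le h$ the residue $T_\ell^-(Y)-\theta_\ell(u,i)T_\ell^+(Y)$ must lie in a fixed set of size $O(1)$. We claim that, on average over $x'$ and the frequencies of $u'$, all these conditions hold with probability at most $2^{O(h)+O(\Delta^{0.8})}/\Lambda$.

We ignore the levels with $N_\ell^{50}\le\Delta$, losing a factor $\Lambda_\ell=2^{O(\Delta^{0.52})}$ for each. At any other level, each residue field of $u$ is either the corresponding field of $u'$ or consists of free positions of $u'$. So, up to $O(1)$ possible translations, $(T_\ell^+(Y),T_\ell^-(Y))$ has one of the forms
\[ \bigl(r_{i'}x',\ \theta_\ell(u',i')r_{i'}x'\bigr),\qquad \bigl(U,\ \theta_\ell(u',i')r_{i'}x'\bigr),\qquad (U,U').\]
The variables $U,U'$ of all levels depend on disjoint sets of free bits, and they take each value with probability $O(1/\Lambda_\ell)$. By \eqref{slope} our condition is a nontrivial linear congruence modulo every prime $q\mid\Lambda_\ell$ whose set does not contain both $u$ and $u'$. Other primes exist only if $\Delta>N_\ell^{10}$, and their product is $2^{O(N_\ell^7)}=2^{O(\Delta^{0.7})}$. Only $O(\log2\Delta)$ levels cause a loss of either kind, and $x'$ runs over an interval longer than $\Lambda$. The claim follows by the Chinese remainder theorem.

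Given $Y$, the values $T_\ell^+(Y)$ leave $2^{O(h)}gp/M\Lambda$ vectors $z$. Each of them succeeds with probability at most $1/P$ over the frequencies of $u$. By \eqref{size} the total is at most
\[ 2^{O(h)+O(\Delta^{0.8})}\,4^{\beta-\beta'}\,\frac{g'p'}{M'\Lambda}\cdot\frac{gp}{M\Lambda P}\le 2^{O(h)+O(\Delta^{0.8})}\,g^{-1}\,2^{-2(j-j')/15}. \]
As $j-j'=\Delta/1000+O(1)$ and $C$ is large, the lemma follows.
\end{proof}

The differences with $z=z'=0$ will be separated by colours. Put $H_t=2^t(2^{30Ct})^4$. For $t\in\{h,h+1\}$ the \emph{$t$-cell} of an integer $s$ is $\lfloor4^tM^3s/H_t\rfloor$ modulo $4^t$. Let $\chi_t$ be a colouring of $\Z/4^t\Z$, common to all blocks. We call $s$ \emph{well coloured} for the class $(u,i)$ if, for both values of $t$, its $t$-cell and the two adjacent cells have the colour
\[ \bigl([u]_{t^2},\ i,\ \lfloor s/p\rfloor\bigr). \]
There are $O(t^2)$ colours. Since $p\equiv1\pmod{H_h}$, two integers in $(-100p,100p)$ which are congruent modulo $p$ have equal or adjacent $h$-cells. So \emph{the well coloured integers of a class are pairwise incongruent modulo $p$}.

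Given integers $0<\xi<p$, $0\le\eta_0\le p-M$ and $W$, define for $0\le m<M$
\begin{equation}\label{trial}
s_i(m)=F_i(k,\xi,\eta),\qquad\eta=\eta_0+m,\qquad 2\xi k+2\eta^2-2\xi\eta+\xi^2\equiv W\pmod p,
\end{equation}
with $0\le k<p$. Then $|s_i(m)|<100p$. The \emph{profile} of these sequences consists of $[u]_{h^2}$, $[u]_{(h+1)^2}$ and, for all $i$ and $m$, the two cells of $s_i(m)$, its residue modulo $M^2$ and $\lfloor s_i(m)/p\rfloor$.

We have $k=\phi-p\lfloor\phi/p\rfloor$ for a quadratic polynomial $\phi(m)$. So all the sequences in a profile arise from the span of $1,m,m^2$ by $O(1)$ applications of Lemma \ref{count}(i). By Lemma \ref{count}(ii), all blocks with a given $h$ together have only $M^{O(1)}$ profiles.

\begin{lem}\label{colour}
The colourings can be chosen so that for every profile there are a family and at least $M^{1/4}$ values of $m$ with the following property. For each class $i$ of the family, the corresponding $s_i(m)$ are well coloured and pairwise incongruent modulo $M^2$.
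\end{lem}
\begin{proof}
Partition the integers in three ways: by $h$-cells, by $(h+1)$-cells and by residues modulo $M^2$. Put $D=2^h$ for the first two partitions and $D=M$ for the third. For $i\ne i'$ the difference $s_i(m)-s_{i'}(m)$ is linear in $m$, with a nonzero bounded slope. So prescribing the parts of both $s_i(m)$ and $s_{i'}(m)$ leaves $O_C(M/D)$ values of $m$. For the same reason, only $O_C(M/2^h)$ values of $m$ give $t$-cells within distance $2$ of each other. We discard these.

Call $(m,i)$ \emph{heavy} for a partition if the part of $s_i(m)$ contains $s_i(m')$ for more than $MD^{-1/3}$ values of $m'$. For each $i$ there are at most $D^{1/3}$ such parts. Hence only $O_C(MD^{-1/3})$ values of $m$ are heavy with two different $i$, and we discard these too. For a remaining $m$, each partition affects at most one of the four families. So for some family there are at least $M/5$ remaining values of $m$ with no heavy pair in that family.

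Colour all cells independently and uniformly. Let $Y$ count those of these $m$ for which the three $s_i(m)$ are well coloured. Each $m$ prescribes the colours of $18$ different cells, so $\mathbb EY\gg Mh^{-36}$. In Lemma \ref{mcd} we have $\max c_i\le9M2^{-h/3}$ and $\sum c_i\le18M$. Thus $Y\ge\mathbb EY/2$ except with probability $\exp(-\Omega(2^{h/3}h^{-72}))$. The sum of this bound over all profiles and all $h$ that occur is less than $1$.

Finally choose values of $m$ greedily. Each excludes at most $3M^{2/3}$ values by a congruence modulo $M^2$, so we obtain at least $M^{1/4}$ of them.
\end{proof}

We fix these colourings and construct $\A$ scale by scale. Each class will contain at most one candidate for each $s$. Suppose that the scales below $j$ are complete. Let $\mathcal D$ be the set of differences of two elements constructed so far which have the same type and of which at least one has scale below $0.99j$. Call $s$ \emph{bad} for a class of scale $j$ if, for some $w$, the class has candidates $a,c$ with $s_a=s$, $s_c\not\equiv s\pmod p$ and $a-c\in\mathcal D$.

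\begin{lem}\label{freq}
The frequencies can be chosen block by block so that each block $u$ has the following properties.
\begin{enumerate}
\item[(a)] Its classes clash with no class of a block $u'\le u$ with $j'\ge0.99j$.
\item[(b)] If $u''>u$ and $j\ge0.99j''$, then a class of $u$ and a class of $u''$ clash with probability at most $2^{-h''-(u''-u)/20000}$ over the frequencies of $u''$.
\item[(c)] For every integer $n$ there is $z^*\in\Z^7$ in $[1,p/2M]^2\times[0,2g]^3\times\{0\}$ such that, in each free or residue field, the digits of $E(z^*)$ and $n$ differ by $O(1)$ modulo $2^{\alpha'-\alpha}$. The implied constant is absolute.
\item[(d)] For each integer $t\ge0.44j$, the pairs of candidates $a,c$ of a class with $|a-c|\le2^t$ give at most $2^{t-0.6j}$ nonzero vectors $z(a)-z(c)$.
\item[(e)] Each class has at most $2^{0.331j}$ bad integers.
\end{enumerate}
\end{lem}
\begin{proof}
Take the frequencies of $u$ at random. We show that each property fails with probability at most $1/10$. For (a) this follows from (b) for the earlier blocks and from Lemma \ref{clash} with $\Delta=0$. For (b) it follows from Lemma \ref{clash} and Markov's inequality.

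(c): Work in the torus with one coordinate for each free field. Translate the box with sides $2^{\alpha-\alpha'}$, of volume $1/P$, by $\psi(z)$ for every $z=(\Lambda x_1,\Lambda x_2,\lambda,0)$ with $0\le x_1,x_2<2^\gamma/8M\Lambda$ and $\lambda\in[0,g)^3$. The sum $\Phi$ of the indicator functions has integral $\mu\ge100$, and $\mathbb E\int(\Phi-\mu)^2\le\mu$. So with probability at least $9/10$ the support of $\Phi$ has measure above $1/2$. Then every point of the torus is a sum of two points of the support. Now choose $z_1,z_2\in[1,\Lambda]$ to match the residue fields, and add two of the vectors above to match the free fields.

(d): By \eqref{diff}, a given $z\ne0$ occurs with probability at most $2^{t-j+o(j)}$, and there are $2^{j/3+o(j)}$ vectors. Apply Markov's inequality for each $t\le j$. For larger $t$ the statement is trivial.

(e): By \eqref{diff}, the values of $a-c$ and $z$ leave $2^{O(h)}$ possibilities for $s_a-s_c$ and $\delta$, hence for $s_a$. So it is enough to count the pairs $(a-c,z)$. We have $|\mathcal D|\le2^{1.99j/3+o(j)}$, and a given pair with $z\ne0$ occurs with probability at most $2^{O(h)}/P$. The expected number of these pairs is therefore at most $2^{0.33j+o(j)}$.

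If $z=0$, then $|a-c|\le2^{0.44j}$. Pairs of elements of scales at most $0.49j$ contribute at most $2^{0.33j}$ members to $\mathcal D$. Any other member this small comes from two elements of a single class, of scale $0.49j<j'<0.99j$. By (d) that class has at most
\[ (1+2^{0.44j+1-0.6j'})\,2^{j'/3+o(j)}\le2^{0.33j+o(j)} \]
such pairs. Markov's inequality gives (e).
\end{proof}

We now represent every $n\in[4B2^j,8B2^j)$. Consider a block $u$ of scale $j$, and apply (c) to $n-3o_u$. Let $y_0$ and $W_0$ be the digits of $n-3o_u$ in the linear and quadratic fields. Form the sequences \eqref{trial} with
\[ \xi=Mz_1^*+y_0,\qquad\eta_0=Mz_2^*,\qquad W=W_0-3w .\]
If $w$ is uniform modulo $p$, then so is each $s_i(m)$. By (e), the probability that some $s_i(m)$ is bad for its class is at most $12M2^{0.331j}/p\le2^{-j/500}$. This happens in all $1000$ blocks of scale $j$ with probability at most $2^{-2j}$. So we can fix the residues $w$ in such a way that every $n$ has a block in which no $s_i(m)$ is bad.

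In any block take the family given by Lemma \ref{colour}, and write $s_i(m)=Mx_i+y_i$. By \eqref{id} we have $\sum x_iv_i=(z_1^*,z_2^*)+O(1)$. So there are admissible $e_i$, zero for the roles $2$ and $3$, and admissible $\lambda_i$, independent of $m$, with
\[ \sum(x_iv_i+e_i,\lambda_ib_i,0)=z^* .\]
Also by \eqref{id},
\[ \sum r_iy_i\equiv y_0\pmod M,\qquad\sum[r_is_i(m)^2+w]_p\equiv W_0\pmod p .\]
In each slot use Lemma \ref{label}(i) to choose three labels whose sum modulo $Q$ gives the digits of $n-3o_u$. Split $\lfloor(n-3o_u)/2^j\rfloor$ into three integers $t\in[B,8B]$.

If the three summands \eqref{cand} use a common pattern, their second and third terms cancel in the sum, because $\sum v_i=0$. With the choices above, the sum then differs from $n$ only by the guard bits, by bounded carries at the endpoints of the fields and by a bounded multiple of $2^\beta M^3p$. The bounds are absolute, so we can put this difference into the correction of role $1$. Thus for every $m$ there is a pattern $\sigma(m)$ such that the three candidates with parameters $(s_i(m),\lambda_i,\sigma(m))$ have sum $n$.

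As $n$ varies, the profile, the $\lambda_i$ and the whole sequence $\sigma(m)$ take only $M^{O(h)}$ values. Indeed, there are $2^{O(h)}g^3$ choices for the labels, the integers $t$ and the $\lambda_i$. The sequences $1,s_i,s_i^2,x_i$ lie in one of $M^{O(1)}$ simple spaces. The correction of role $1$ and the coordinates of its vector $e_i$ are linear combinations of members of this space and of $O(h)$ integer parts of such members. They take values in fixed sets of size $2^{O(h)}$, so Lemma \ref{count} gives the bound.

To each class and each residue modulo $M^2$ assign a pair $(\lambda,\sigma)$, independently and uniformly. There are at most $g^2$ pairs. For each $m$ from Lemma \ref{colour}, the three residues of the $s_i(m)$ receive the pairs $(\lambda_i,\sigma(m))$ with probability at least $g^{-6}$. These events are independent, so all of them fail with probability at most $\exp(-M^{1/4}g^{-6})=\exp(-g^{3/2})$. Since $M^{O(h)}\exp(-g^{3/2})<1$, some assignment works for all $n$.

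Fix such an assignment in every block. For each $s$ which is well coloured and not bad, put into the class the candidate given by $s$ and the pair assigned to its residue, provided that the condition on $y_i^*$ holds. This completes scale $j$. Every $n\ge4B2^{j_0}$ is then a sum of three elements of $\A$. A class has at most $200p$ elements, so by \eqref{size}
\[ \A(x)\le\sum_{j_0\le j\le\log_2x}2^{j/3+O_C(h)}\le x^{1/3}2^{O_C(\log^*x)} .\]

\medskip
It remains to prove the Sidon property. Suppose that $a+b=c+d$ in $\A$ with $\{a,b\}\ne\{c,d\}$. Fix a class and parameters for each of the four elements. We may assume that $a$ has the largest block number $u$, and we let $j$ be its scale.

Let $\ell$ be a level of all four blocks. Some multiple $\alpha$ of $K_\ell$ in $[j-20K_\ell,j-4K_\ell]$ differs by at least $K_\ell$ from all four scales. Call an element \emph{high} if its scale exceeds $\alpha$, and \emph{low} otherwise. High elements have a slot at $\alpha$. Low elements are less than $2^\alpha$, so they show the label $0$ of the empty type there. Hence Lemma \ref{label}(ii) applies to this slot.

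For $\ell=0$ it shows that one of $c,d$, say $c$, is high and has the type of $a$. So $a$ and $c$ lie in the same class $(u,i)$. It follows that, for every such $\ell$, the elements $b,d$ are both high or both low. The slot at $K_0$ shows that $b$ and $d$ have the same type. There are four cases.

\emph{Case 1.} One of $b,d$ has scale below $0.99j$. Then both are low at level $0$, so $a-c=d-b\in\mathcal D$. Thus $s_a$ is bad, a contradiction. From now on all scales are at least $0.99j$.

\emph{Case 2.} The elements $b,d$ lie in different classes $(u_b,i')$ and $(u_d,i')$. Choose $\ell$ so that their scales differ by at least $100K_\ell$ and by less than $100K_{\ell+1}$. This is a level of all four blocks. The elements $b,d$ cannot both be high at this level, so both are low. By Lemma \ref{design} some set $S$ contains $u_b$ and $u_d$. We work modulo the prime $q$ of $(S,i')$. For every block, $2\rho_\ell$ is congruent to an integer of size $O(N_\ell^{50})$.

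Put $z=z(a)-z(c)$. The upper residue field of $u$ lies above $\alpha$, so \eqref{read} gives $z_1\equiv O(1)$. As $r_iz_2=\nu_iz_1+O(1)$, we also get $2z_2\equiv O(1)$. Hence $2T_\ell^-(a-c)\equiv O(N_\ell^{50})$. On the other hand $\rho_\ell(u_b)\equiv\rho_\ell(u_d)\equiv\nu_{i'}/r_{i'}$, so
\[ 2T_\ell^-(d-b)\equiv2N_\ell^{60}\bigl([u_d]_{R_\ell}-[u_b]_{R_\ell}\bigr)+O(N_\ell^{50}) .\]
The bracket is nonzero, $q\ge R_\ell^2$, and the implied constants depend only on $c_0$. This is a contradiction.

\emph{Case 3.} The elements $b,d$ lie in one class $(u',i')\ne(u,i)$. By (a) we have $z(a)=z(c)$ and $z(d)=z(b)$. Put $\mu=r_i(s_a-s_c)$ and $\mu'=r_{i'}(s_d-s_b)$. Then $0<|\mu|<M$, $0<|\mu'|<M'$, and \eqref{diff} becomes
\[ 2^{\beta-\beta'}(\mu+M^3\delta)=\mu'+M'^3\delta' .\]
Divisibility by powers of two gives $2^{\beta-\beta'}<M'$, so $u-u'<h^2$. Reduction modulo $M'^3$ then gives $\mu'=2^{\beta-\beta'}\mu$, and hence $M^3\delta/\mu=M'^3\delta'/\mu'$.

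Write $\delta=\mu(s_a+s_c)-kp$, where $k=O(|\mu|)$. Since $2\mu H_h$ divides $p-1$,
\[ \delta/\mu\in s_a+s_c-k/\mu+2H_h\Z, \]
and the same holds for $\delta'/\mu'$. Recall that $|s_a-s_c|<M/4^h$ and $|s_d-s_b|<M'/4^{h'}$. Therefore
\[ M^3s_a\equiv M'^3s_d+O(M^4/4^h)\pmod{H_h}. \]
Here $h\in\{h',h'+1\}$ and $H_h/4^h=M^4/2^h$. So $s_a$ and $s_d$ have equal or adjacent $h$-cells, and their colours agree. This gives $i=i'$ and $u\equiv u'\pmod{h^2}$, hence $u=u'$, a contradiction.

\emph{Case 4.} All four elements lie in $(u,i)$. By (a) we have $z(a)+z(b)=z(c)+z(d)$. The pattern numbers form a Sidon set, so the patterns agree in pairs. Everything in \eqref{cand} which depends only on the pattern now cancels, and $x_a+x_b=x_c+x_d$.

The first terms of \eqref{cand} leave a combination of the numbers $2^\alpha,2^{\alpha'}$ of the free and residue fields, with coefficients at most $4$ in absolute value. The guard positions separate these from the linear and quadratic fields. Reading the equation from the lowest position upwards, we obtain $y_a+y_b=y_c+y_d$ and the corresponding equality for $[r_is^2+w]_p$. Thus
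\[ s_a+s_b=s_c+s_d,\qquad s_a^2+s_b^2\equiv s_c^2+s_d^2\pmod p ,\]
whence $(s_a-s_c)(s_a-s_d)\equiv0\pmod p$. Well coloured integers are incongruent modulo $p$, so $a=c$ or $a=d$. This last contradiction proves Theorem 1. $\blacksquare$

\end{document}
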